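\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\LL}{\mathcal{L}}
\numberwithin{equation}{section}

\begin{document}

\title[Satellite Lorenz links with non-Lorenz companions]{Satellite Lorenz links need not be satellites of Lorenz links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Birman and Kofman asked whether a Lorenz knot can be a satellite of a non-Lorenz knot. We settle the corresponding question for links: for every $m\geq 2$, there are infinitely many $m$-component Lorenz links with a non-Lorenz companion. For $m\geq 5$ the core of the companion torus can be any non-trivial positive torus knot, and every component of the companion can be taken to be a non-trivial Lorenz knot. We also construct companions which remain non-Lorenz after a prescribed number of components is removed. The question for knots remains open.
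\end{abstract}

\maketitle

\section{Introduction}

A \emph{Lorenz link} is a finite collection of closed orbits on the Lorenz template \cite{BW}. As in \cite{BK} we allow parallel copies of an orbit, so that Lorenz links are the same as T-links.

Let $C=C_1\cup\cdots\cup C_m$ be an oriented link and let $P=(P_1,\ldots,P_m)$ be links in solid tori, not all of them cores. Following \cite{It}, we write $C_P$ for the link obtained by placing $P_i$ in a tubular neighborhood of $C_i$, using the Seifert framing. We call $C_P$ a \emph{satellite} with \emph{companion} $C$ and \emph{pattern} $P$ if the tori around the non-trivial patterns are essential in its complement.

Satellite Lorenz knots were constructed by Birman and Williams \cite{BW} and by El-Rifai \cite{ER}. A conjecture of Morton, recorded in \cite[Conjecture 5.2]{De}, predicted that each of them is a cable of a Lorenz knot. De Paiva and Purcell found non-cable examples, and proposed instead that the companion and the pattern are always Lorenz knots \cite[Conjecture 1.2]{dPP}. For companions this is a question of Birman and Kofman \cite[Question 5]{BK}. We study it for any number of components.

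\begin{question}
\label{question}
If a satellite $C_P$ is a Lorenz link, is $C$ a Lorenz link?
\end{question}

The known results point to an affirmative answer. Ito showed that the larger class of fully positive braid links, the closures of positive braids containing a full twist, is closed under taking companions \cite{It}. The satellite Lorenz knots and links constructed in \cite{dPP} have Lorenz companions. Our main theorem says that the answer is nevertheless negative.

\begin{theorem}[Non-Lorenz companions]
\label{theorem:main}
Let $p,q\geq 2$ be coprime and let $m\geq 5$. There are infinitely many $m$-component Lorenz links which are satellites $C_P$ with the following properties.
\begin{itemize}
\item[(i)] One component of $C$ is the torus knot $T(p,q)$, and its pattern is the $2$-braid $\sigma_1^{2pq-1}$. The other patterns are trivial.
\item[(ii)] Every component of $C$ is a non-trivial Lorenz knot.
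\item[(iii)] $C$ is not a Lorenz link.
\end{itemize}
\end{theorem}

Thus a link which does not lie on the Lorenz template may do so after one of its components is cabled. In fact no Lorenz link has the same components and linking numbers as $C$. The failure can be made as large as we like.

\begin{theorem}
\label{theorem:deletion}
For every $k\geq 0$ there is a satellite Lorenz link $C_P$ such that all components of $C$ are non-trivial knots, and no link obtained from $C$ by removing at most $k$ components is a Lorenz link.
\end{theorem}

If the companion torus is allowed to be unknotted, two components suffice.

\begin{theorem}
\label{theorem:two}
For every $m\geq 2$ there are infinitely many $m$-component Lorenz links which are satellites of non-Lorenz links.
\end{theorem}

Unknotted companion tori are somewhat special. De Paiva, Liu and Piccione observed that their companion solid tori may contain the braid axis, and that the statements of \cite{It} on the number of full twists must then be modified \cite{dPLP}. The tori in Theorems \ref{theorem:main} and \ref{theorem:deletion} are knotted, so these theorems do not rely on that phenomenon.

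Theorem \ref{theorem:two} answers Question \ref{question} for every number of components except one. We do \emph{not} settle the case of knots, which is the case asked in \cite{BK} and conjectured in \cite{dPP}. Our examples show that a proof for knots must use the assumption that there is only one component.

The construction comes from period doubling. The orbit $LR$ often bounds a M\"obius band in the complement of the other orbits. The core of this band runs between the two branches of the template, like the middle fixed point of a three-branch horseshoe. We transplant this configuration into a neighborhood of a torus knot and prove that the core cannot be returned to the template.

The paper is organized as follows. In Section \ref{Section:words} we estimate linking numbers of Lorenz links. In Section \ref{Section:band} we construct the M\"obius band. In Section \ref{Section:torus} we draw Lorenz links on a Heegaard torus and move the band to a neighborhood of $T(p,q)$. In Section \ref{Section:obstruction} we give an obstruction to being a Lorenz link and prove Theorems \ref{theorem:main} and \ref{theorem:deletion}. Finally, in Section \ref{Section:two} we prove Theorem \ref{theorem:two}.

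\section{Lorenz words and linking numbers}
\label{Section:words}

\subsection{Lorenz braids}

We review the standard description of Lorenz links \cite{BW,BK}.

A \emph{Lorenz braid} is a positive permutation braid whose strands are divided into an initial block of \emph{left strands} and a final block of \emph{right strands}, with no crossings inside either block. At each crossing the left strand passes over the right strand. Lorenz links are the closures of Lorenz braids.

Following a component and recording whether each strand is left or right gives a primitive cyclic word in $L$ and $R$. Conversely, every finite collection of primitive cyclic words, possibly with repetitions, determines a Lorenz braid. Its endpoints are ordered by the lexicographic order of their infinite itineraries, where $L<R$. Removing a word removes the corresponding component. In particular, a sublink of a Lorenz link is a Lorenz link.

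We use the same symbol for a component and for its word. Let $|u|_L$ and $|u|_R$ be the numbers of letters $L$ and $R$ in $u$, and let $|u|=|u|_L+|u|_R$. The one-letter words $L$ and $R$ are split unknots. Any other word has the form
\[ u=L^{a_1}R^{b_1}\cdots L^{a_t}R^{b_t} \qquad (a_i,b_i\geq 1). \]
We call $L^{a_i}$ and $R^{b_i}$ its \emph{syllables}, and $t$ its \emph{trip number}. The trip number is equal to the braid index \cite{FW}.

The \emph{future} of a letter of $u$ is the infinite periodic sequence which follows that letter. A left strand crosses a right strand exactly when the future of the former is larger than the future of the latter. Let $c(u,v)$ be the number of pairs, consisting of a letter $L$ of $u$ and a letter $R$ of $v$, for which this happens. For distinct components $u,v$ we have
\begin{equation}
\label{eqn:lk}
\lk(u,v)=c(u,v)=c(v,u).
\end{equation}
The genus formula for positive braids gives
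\begin{equation}
\label{eqn:genus}
2g(u)=c(u,u)-|u|+1.
\end{equation}

\subsection{Two estimates}

\begin{lemma}
\label{lemma:estimate}
Let $u=\prod_{i=1}^{t}L^{a_i}R^{b_i}$ and $v=\prod_{j=1}^{t'}L^{a'_j}R^{b'_j}$, and put
\[ s(u,v)=\sum_{i,j}\bigl(\min(a_i,a'_j)+\min(b_i,b'_j)\bigr). \]
Then $s(u,v)-tt'\leq c(u,v)\leq s(u,v)+tt'$.
\end{lemma}

\begin{proof}
Let $f$ be the future of a letter $L$ of $u$ and let $f'$ be the future of a letter $R$ of $v$. We count the pairs with $f>f'$.

Suppose that $f$ begins with $L$. Then so does $f'$. Hence $f'=L^{a'_j}R\cdots$ and $f=L^hR\cdots$ with $1\leq h<a_i$, for some $i,j$. The inequality $f>f'$ holds if $h<a'_j$ and fails if $h>a'_j$. For given $i,j$ this gives $\min(a_i,a'_j)-1$ pairs, and possibly one more.

Suppose that $f$ begins with $R$. Then $f=R^{b_i}L\cdots$ and $f'=R^hL\cdots$ with $0\leq h<b'_j$. The inequality holds if $h<b_i$ and fails if $h>b_i$. For given $i,j$ this gives $\min(b_i,b'_j)$ pairs, and possibly one more.
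\end{proof}

\begin{definition}
We write $u\prec v$ if every left strand of $u$ crosses every right strand of $v$, that is, if $c(u,v)=|u|_L\,|v|_R$.
\end{definition}

\begin{lemma}
\label{lemma:dominate}
Let $u$ and $v$ contain both letters. Then $u\prec v$ in each of the following cases.
\begin{itemize}
\item[(a)] All $R$-syllables of $v$ have length one, and every $L$-syllable of $v$ is at least as long as every $L$-syllable of $u$.
\item[(b)] All $L$-syllables of $u$ have length one, and every $R$-syllable of $u$ is at least as long as every $R$-syllable of $v$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (a), the future of an $R$ of $v$ begins with a longer run of $L$'s than the future of any $L$ of $u$. In case (b), the future of an $L$ of $u$ begins with a longer run of $R$'s than the future of any $R$ of $v$.
\end{proof}

\section{A M\"obius band bounded by the orbit $LR$}
\label{Section:band}

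We say that a word is \emph{slow} if it contains both letters and all its syllables have length at least two.

\begin{proposition}
\label{proposition:band}
Let $\mu$ be a Lorenz braid whose words are one copy of $LR$, some slow words, and possibly the word $L$. In the complement of the braid axis, the component $LR$ bounds a M\"obius band $M_0$ which is disjoint from the other components. The core $Z_0$ of $M_0$ is a closed $1$-braid, and
\[ \lk(Z_0,LR)=1,\qquad \lk(Z_0,L)=0,\qquad \lk(Z_0,y)=\tau \]
for each slow word $y$ of $\mu$, where $\tau$ is the trip number of $y$.
\end{proposition}

\begin{proof}
Let $x_1<x_2$ be the endpoints with itineraries $(LR)^{\infty}$ and $(RL)^{\infty}$. An endpoint between them belongs to a slow word, and its itinerary begins with $LRR$ or with $RLL$. In the first case the preceding letter is $L$, so both strands which meet at this endpoint in the closure are left strands. In the second case both are right strands.

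We measure height perpendicularly to the plane of the diagram. Put the endpoints of the first kind at height $1$, those of the second kind at height $-1$, and all other endpoints at height $0$. We draw $\mu$ in three stages. First, without horizontal motion, all left strands move to height $1$ and all right strands move to height $-1$. Second, the strands move horizontally to their final positions. Third, without horizontal motion, they move to the heights of their endpoints.

At each moment, join the two strands of $LR$ by the following arc. It goes vertically from the left strand to height $0$, then horizontally at height $0$, and then vertically to the right strand. This arc meets no other strand. Indeed, in the second stage all strands have height $\pm1$. In the first and third stages the strands have distinct horizontal positions, and those between $x_1$ and $x_2$ stay at height $\pm 1$.

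At both ends of the braid the arc is the straight segment $[x_1,x_2]$, and its two ends have been exchanged. Hence these arcs sweep out a M\"obius band $M_0$. Its core is a closed $1$-braid, about which the two strands of $LR$ make one positive half twist. Thus $\lk(Z_0,LR)=1$.

Since $\partial M_0$ is homologous to $2Z_0$ in $M_0$, every other component $y$ satisfies $2\lk(Z_0,y)=\lk(LR,y)$. This is zero for $y=L$. For a slow word $y$, the number $c(LR,y)$ counts the letters $R$ of $y$ whose future is smaller than $(RL)^{\infty}$. These are the last two letters of each $R$-syllable. Therefore $\lk(LR,y)=2\tau$.
\end{proof}

\section{Lorenz links on the Heegaard torus}
\label{Section:torus}

\subsection{The torus form}

Let $E_{\ell,r}$ be the Lorenz braid in which each of $\ell$ left strands crosses each of $r$ right strands. Its closure is $T(\ell,r)$. For a braid diagram $\lambda$, let $\overline{\lambda}$ be the diagram obtained by changing all crossings.

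Any Lorenz braid $\pi$ with $\ell$ left and $r$ right strands is obtained from $E_{\ell,r}$ by undoing some crossings. That is,
\begin{equation}
\label{eqn:torus-form}
\pi=E_{\ell,r}\,\overline{\lambda},
\end{equation}
where $\lambda$ is a Lorenz braid with $r$ left and $\ell$ right strands. A left and a right strand of $\pi$ cross in $\overline{\lambda}$ exactly when they do not cross in $\pi$, and then the left strand of $\pi$ is on top. Conversely, \eqref{eqn:torus-form} is a Lorenz braid for every such $\lambda$.

Draw $\overline{\lambda}$ in a rectangle. Attach to the rectangle two bands which run around the closure and through $E_{\ell,r}$, one carrying the left strands and one carrying the right strands. The bands are unknotted and untwisted, and one passes over the other once. The resulting surface is a standard Heegaard torus $F$ with a disk removed. This is the usual picture of $T(\ell,r)$ on $F$.

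Thus the closure of $\pi$ lies in $F\times[-1,1]$, and its diagram on $F$ has only the crossings of $\overline{\lambda}$. We call this the \emph{torus form} of the Lorenz link. In the basis given by the two bands, a component $u$ represents $(|u|_L,|u|_R)\in H_1(F)$. The torus form of a sublink is obtained by erasing the other components. Diagrams on $F$ of this kind are not new; see \cite{dPP} for T-links and \cite{GL} for the larger class of positroid links.

\begin{lemma}
\label{lemma:stack}
Let $\LL_1,\ldots,\LL_n$ be collections of words such that $u\prec v$ whenever $u\in\LL_i$, $v\in\LL_j$ and $i<j$. Then the Lorenz link of their union is obtained by placing the torus forms of $\LL_1,\ldots,\LL_n$ in pairwise disjoint layers $F\times I_1,\ldots,F\times I_n$.
\end{lemma}

\begin{proof}
If $u\prec v$, no left strand of $u$ crosses a right strand of $v$ in $\overline{\lambda}$. Hence $v$ is on top at all crossings between $u$ and $v$ in the diagram on $F$. The sublinks can therefore be separated vertically.
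\end{proof}

\subsection{Moving the band to a torus knot}

We now choose $\lambda$ to be supported on a few adjacent strands. This gives satellites of torus knots, of the kind which appear in \cite{ER,dPP}. What matters here is the choice of the pattern.

\begin{proposition}
\label{proposition:packet}
Let $p,q\geq 2$ be coprime, and let $y$ be a slow word of trip number $\tau$. There is a three-component Lorenz link $Q=X\cup G\cup Y$ with the following properties.
\begin{itemize}
\item[(i)] In the torus form, $X$ bounds a M\"obius band $M\subset F\times[-1,1]$ disjoint from $G\cup Y$. We denote its core by $Z$.
\item[(ii)] $G$ and $Z$ are of type $T(p,q)$, $X$ is the $(2,2pq-1)$-cable of $Z$, and $Y$ is a non-trivial knot.
\item[(iii)] $(|G|_L,|G|_R)=(p,q)$ and $(|X|_L,|X|_R)=(2p,2q)$.
\item[(iv)] $\lk(G,Z)=pq$, $\lk(G,Y)=pq|y|$ and $\lk(Z,Y)=pq|y|-\tau$.
\item[(v)] If $p>q$, all $R$-syllables of $Q$ have length one, and all $L$-syllables of $Q$ have length greater than $(p-q-1)/q$.
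\end{itemize}
\end{proposition}

\begin{proof}
Let $\mu$ be the Lorenz braid of the three words $LR$, $L$ and $y$. It has $w=|y|+3$ strands. Add trivial strands on both sides of $\mu$ to get a Lorenz braid $\lambda$ with $qw$ left strands and $pw$ right strands. Let $Q$ be the closure of the Lorenz braid $E_{pw,qw}\,\overline{\lambda}$.

The closure of $E_{pw,qw}$ consists of $w$ parallel curves of class $(p,q)$ on $F$. Its permutation is addition of $qw$ modulo $(p+q)w$, whose orbits are the residue classes modulo $w$. Hence the $w$ adjacent strands on which $\overline{\mu}$ is inserted belong to $w$ different curves. The $w-1$ gaps between these strands lie in different complementary annuli of the curves. Consequently there is an annulus $S\subset F$ which contains all $w$ curves, and in which $\overline{\mu}$ occupies a rectangle running across $S$.

Therefore $Q$ is the closed braid $\overline{\mu}$ in the solid torus $S\times[-1,1]$. The core of this solid torus is $T(p,q)$, and the framing given by $F$ is $pq$. Let $X,G,Y$ correspond to $LR,L,y$, respectively. Their winding numbers are $2,1,|y|$. This proves (iii), and shows that $Y$ is non-trivial.

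The mirror image of the band in Proposition \ref{proposition:band} gives $M$. Both $G$ and $Z$ are closed $1$-braids, so they are of type $T(p,q)$. For two closed braids in the solid torus with winding numbers $n_1,n_2$, the linking number in $S^3$ is $pq\,n_1n_2$ plus their linking number in the standard closure. Taking the mirror image reverses the signs in Proposition \ref{proposition:band}. This gives (iv) and $\lk(X,Z)=2pq-1$, and so (ii).

For (v), every right strand ends in one of the first $(q+1)w$ positions. These are left positions, since $q+1\leq p$. A left strand moves to the right by at most $qw$. Thus the length $a$ of an $L$-syllable satisfies $(q+1)w+aqw>pw$.
\end{proof}

\section{An obstruction to being a Lorenz link}
\label{Section:obstruction}

A Lorenz knot is represented by many different words, so an obstruction has to control all of them. We use two auxiliary components, whose linking numbers with a third component count its letters in \emph{every} Lorenz representative.

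\subsection{Counting letters by linking numbers}

\begin{lemma}
\label{lemma:count}
Let $p,q\geq 2$ and $N\geq\max(p,q)+4$. Suppose that a Lorenz link has two components $A,B$ of type $T(2,2N+1)$ with $\lk(A,B)=4$. Then, possibly after exchanging the names of the letters $L$ and $R$ in the whole link, every other component $K$ with $\lk(K,A)=2p$ and $\lk(K,B)=2q$ satisfies
\[ (|K|_L,|K|_R)=(p,q). \]
\end{lemma}

\begin{proof}
Both $A$ and $B$ have trip number two. For $u\in\{A,B\}$, let $\alpha(u)$ and $\beta(u)$ be the lengths of its shorter $L$-syllable and its shorter $R$-syllable. Then $s(u,u)=|u|+2\alpha(u)+2\beta(u)$, while \eqref{eqn:genus} gives $c(u,u)=2N+|u|-1$. By Lemma \ref{lemma:estimate},
\begin{equation}
\label{eqn:long}
\alpha(u)+\beta(u)\geq N-2.
\end{equation}
The same lemma gives $s(A,B)\leq \lk(A,B)+4=8$. Hence all eight minima in $s(A,B)$ are equal to one.

By \eqref{eqn:long}, either $\alpha(A)\geq 2$ or $\beta(A)\geq 2$. Exchanging $L$ and $R$ is a symmetry of the template, so we may assume that $\alpha(A)\geq2$. Then all $L$-syllables of $B$ have length one, so $\beta(B)\geq N-3\geq 2$. This in turn shows that all $R$-syllables of $A$ have length one, so $\alpha(A)\geq N-3$.

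The word $K$ contains both letters, since it links $A$. Let $a$ be the length of its longest $L$-syllable. Lemma \ref{lemma:estimate} gives
\[ 2p=\lk(K,A)\geq 2\min(a,N-3). \]
As $p<N-3$, we get $a<N-3$. By Lemma \ref{lemma:dominate} (a) we have $K\prec A$, and hence $\lk(K,A)=2|K|_L$. The same argument with Lemma \ref{lemma:dominate} (b) gives $\lk(K,B)=2|K|_R$.
\end{proof}

\begin{proposition}
\label{proposition:obstruction}
In the setting of Lemma \ref{lemma:count}, let $p,q$ be coprime. Let $K_1,K_2$ be two further components of type $T(p,q)$ such that $\lk(K_i,A)=2p$ and $\lk(K_i,B)=2q$ for $i=1,2$. Then
\[ \lk(K_1,K)=\lk(K_2,K) \]
for every component $K$ different from $K_1$ and $K_2$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma:count} we may assume that both $K_i$ have $p$ letters $L$ and $q$ letters $R$. Since $2g(K_i)=(p-1)(q-1)$, equation \eqref{eqn:genus} gives $c(K_i,K_i)=pq$. Thus the Lorenz braid of each $K_i$ is $E_{p,q}$, and $K_1$ and $K_2$ have the same word. The assertion follows from \eqref{eqn:lk}.
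\end{proof}

\subsection{Proofs of the main results}

For $N\geq1$ put
\[ A_N=L^{N+1}RL^{N}R,\qquad B_N=R^{N+1}LR^{N}L. \]
Their Lorenz braids are $E_{2N+1,2}$ and $E_{2,2N+1}$, so both are of type $T(2,2N+1)$. If $u$ contains both letters and its syllables have length at most $N$, then Lemma \ref{lemma:dominate} gives $B_N\prec u\prec A_N$ and $B_N\prec A_N$. In particular,
\begin{equation}
\label{eqn:probes}
\lk(u,A_N)=2|u|_L,\qquad \lk(u,B_N)=2|u|_R,\qquad \lk(A_N,B_N)=4.
\end{equation}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Choose a slow word $y$, and let $Q=X\cup G\cup Y$ be as in Proposition \ref{proposition:packet}. Take $N\geq\max(p,q)+4$ at least as large as the length of every syllable of $Q$. Let $\LL$ be the Lorenz link formed by $Q$, one copy of $B_N$, and $m-4$ copies of $A_N$.

By Lemma \ref{lemma:stack}, $Q$ lies in a layer $F\times I$ which is disjoint from the remaining components. Hence the M\"obius band $M$ is disjoint from $\LL\setminus X$. Put
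\[ C=(\LL\setminus X)\cup Z. \]
A regular neighborhood of $M$ is a solid torus with core $Z$, which contains $X$ as the closure of $\sigma_1^{2pq-1}$. Thus $\LL=C_P$, where $P$ is as in (i). Property (ii) follows from Proposition \ref{proposition:packet} (ii).

Since $X$ is homologous to $2Z$ in $M$, equation \eqref{eqn:probes} and Proposition \ref{proposition:packet} (iii) give
\[ \lk(Z,A_N)=\lk(G,A_N)=2p,\qquad \lk(Z,B_N)=\lk(G,B_N)=2q. \]
All linking numbers of $C$ are positive, so $C$ is non-split. It is not the Hopf link. Hence the exterior of $C$ has incompressible boundary and is not a product. The same is true of the cable space on the other side of the companion torus. Therefore this torus is essential, and $\LL$ is a satellite.

If $C$ were a Lorenz link, Proposition \ref{proposition:obstruction} would give $\lk(Z,Y)=\lk(G,Y)$. This contradicts Proposition \ref{proposition:packet} (iv), and proves (iii). Varying $N$ gives infinitely many link types.
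\end{proof}

\begin{example}
Take $(p,q)=(3,2)$ and $y=LLRR$. Then $Q$ is the T-link $T((11,2),(12,1),(14,18))$, and we may take $N=7$. The five words of $\LL$ are
\begin{gather*}
G=L^2RLR,\qquad X=(L^2R)^2(LR)^2,\qquad A_7=L^8RL^7R,\qquad B_7=R^8LR^7L,\\
Y=(L^2R)^2(LR)(L^2R)(LR)^2(L^2R)(LR).
\end{gather*}
Here $X$ is the $(2,11)$-cable of the trefoil $Z$. We have $\lk(G,Y)=24$, whereas $\lk(Z,Y)=\frac12\lk(X,Y)=23$.
\end{example}

\begin{proof}[Proof of Theorem \ref{theorem:deletion}]
Let $Q_i=X_i\cup G_i\cup Y_i$ $(0\leq i\leq k)$ be given by Proposition \ref{proposition:packet} with $q=2$ and odd integers $3\leq p_0<\cdots<p_k$. By part (v) of that proposition, we can choose the $p_i$ successively so that every $L$-syllable of $Q_j$ is longer than every $L$-syllable of $Q_i$ for $i<j$. Lemma \ref{lemma:dominate} (a) then gives $u\prec v$ for $u\in Q_i$ and $v\in Q_j$.

Take $N\geq p_k+4$ at least as large as all syllable lengths. Let $\LL$ consist of all the $Q_i$, together with $k+1$ copies of $A_N$ and $k+1$ copies of $B_N$. By Lemma \ref{lemma:stack}, the M\"obius bands bounded by the $X_i$ lie in disjoint layers and miss the other components. Replacing each $X_i$ by the core $Z_i$ of its band gives a link $C$. As before, $\LL$ is a satellite of $C$.

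After at most $k$ components of $C$ are removed, there remain a copy of $A_N$, a copy of $B_N$, and a complete triple $Z_i\cup G_i\cup Y_i$. These five components contradict Proposition \ref{proposition:obstruction}, so the remaining link is not a Lorenz link.
\end{proof}

\begin{remark}
The conclusions do not depend on orientations. All linking numbers of $C$ are positive, and linking numbers in a Lorenz link are non-negative. Thus the only other orientation to consider is the reverse of all components, to which Proposition \ref{proposition:obstruction} applies equally.
\end{remark}

\section{Links with two components}
\label{Section:two}

Here we use the band of Proposition \ref{proposition:band} directly. We first find a different obstruction.

\begin{lemma}
\label{lemma:unknot}
Let $z\cup u$ be a Lorenz link such that $z$ is the unknot and $\lk(z,u)$ is equal to the braid index $\tau$ of $u$. Then the cyclic word $u$ does not contain both $LL$ and $RR$.
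\end{lemma}

\begin{proof}
Since the linking number is positive, both words contain both letters. Hence $z=L^aR^b$, and $u$ has trip number $\tau$. By Lemma \ref{lemma:estimate} we have $s(z,u)\leq2\tau$, so all minima in $s(z,u)$ are equal to one. If $a\geq 2$ then $u$ contains no $LL$, and if $b\geq2$ then $u$ contains no $RR$.

Let $z=LR$. Then $\lk(z,u)$ counts the letters $R$ of $u$ whose future is smaller than $(RL)^{\infty}$. The last letters of the $R$-syllables already contribute $\tau$. If $u$ contains both $LL$ and $RR$, it contains $R(RL)^hL$ for some $h\geq 1$. The first letter of this subword contributes one more, which is a contradiction.
\end{proof}

We recall the minimal braid of Birman and Williams \cite[Section 5]{BW} (see also \cite[Lemma 1 and Theorem 2]{BK}) for trip number three. An \emph{$LL$-strand} is a left strand ending in a left position, and an \emph{$RR$-strand} is defined similarly. Let $n_i$ be the number of $LL$-strands which move to the right by $i$, and let $n'_i$ be the number of $RR$-strands which move to the left by $i$. Then the Lorenz link is the closure of the $3$-braid
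\begin{equation}
\label{eqn:BW}
\Delta^2\,\sigma_1^{n_2}(\sigma_1\sigma_2)^{n_3}\,\sigma_2^{n'_2}(\sigma_2\sigma_1)^{n'_3},
\end{equation}
where $\Delta^2$ is the full twist.

We also use the Burau representation at $-1$,
\[ \rho(\sigma_1)=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad \rho(\sigma_2)=\begin{pmatrix}1&0\\-1&1\end{pmatrix},\qquad \rho(\Delta^2)=-I. \]
If a $3$-braid $\beta$ closes to a knot, Burau's formula for the Alexander polynomial shows that the determinant of this knot is $|2-\tr\rho(\beta)|$.

\begin{lemma}
\label{lemma:det}
Let $u$ be a Lorenz knot of trip number three whose word omits $LL$ or $RR$. Then $\det(u)\leq 2g(u)$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $RR$ does not occur. Then \eqref{eqn:BW} is $\beta=\Delta^2\sigma_1^{n_2}(\sigma_1\sigma_2)^{n_3}$, and $2g(u)=n_2+2n_3+4$. All powers of $\rho(\sigma_1\sigma_2)$ have entries in $\{0,\pm1\}$. Hence $|\tr\rho(\beta)|\leq n_2+2$, and $\det(u)\leq n_2+4\leq 2g(u)$.
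\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:two}]
Let $n\geq 7$ be odd. Consider the Lorenz braid with $n+6$ left and $n+6$ right strands defined as follows. The first $n$ left strands move to the right by $2$, and the next three move to the right by $3$. The right strands ending in left positions fill the remaining positions $1,2,n+3$. The right half is defined by reflecting these rules.

The trip number is three. The last three left positions are ends of $LL$-strands, so all $L$-syllables have length at least two. The same holds for $R$-syllables. By \eqref{eqn:BW}, the closure is the closure of $\Delta^6\sigma_1^{n}\sigma_2^{n}$. It is a knot since $n$ is odd. Let $y$ be its word, which is slow. We compute
\[ \det(y)=n^2-4>2n+16=2g(y). \]

Let $\LL$ be the Lorenz link formed by $LR$ and $m-1$ copies of $y$. By Proposition \ref{proposition:band}, $\LL$ is obtained from $C=(\LL\setminus LR)\cup Z_0$ by taking the $(2,1)$-cable of the unknot $Z_0$, and $\lk(Z_0,y)=3$. The link $C$ is non-split and has a knotted component. As in the proof of Theorem \ref{theorem:main}, the companion torus is essential.

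Suppose that $C$ is a Lorenz link. Then so is its sublink $Z_0\cup y$. By Lemma \ref{lemma:unknot}, the knot type of $y$ is represented by a word of trip number three which omits $LL$ or $RR$. This contradicts Lemma \ref{lemma:det}. Varying $n$ gives infinitely many link types.
\end{proof}

\end{document}
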